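\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}

\title{Exact Algorithms and an FPTAS for\\ Minimum Sum of Diameters Clustering in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of partitioning $n$ points in the Euclidean plane into at most $k$ clusters so as to minimize the sum of their diameters, where $k$ is part of the input. A PTAS is known, but the best exact algorithm takes time $n^{k+O(1)}$, and it has been open whether the problem is NP-hard. Our main result is a deterministic exact algorithm with running time $\min\{(n\Delta)^{O(1)},\,n^{O(\log\log\Delta)}\}$, where $\Delta$ is the ratio of the largest to the smallest distance. Consequently, with distances rounded up to any specified precision, the problem is not strongly NP-hard unless P${}={}$NP, and it is not NP-hard unless NP has quasi-polynomial time algorithms.

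We also obtain the first FPTAS for the problem. For the version in which each cluster pays an opening cost and $k$ is unrestricted, our exact algorithm is polynomial in $n$ for every $\Delta$.
\end{abstract}

\section{Introduction}

A classical way to cluster points is to split them into a prescribed number of groups of small diameter. In the plane, bounding the \emph{largest} diameter amounts to partitioning a unit disk graph into cliques, which is NP-hard. That objective tends to break up natural groups, and the \emph{sum} of the diameters has long been studied as an alternative \cite{HJ87,CP04}.

\medskip
{\bf Minimum sum of diameters in the plane (MSD):} Given a set $P$ of $n$ points in $\mathbb R^2$ and an integer $k\le n$, partition $P$ into at most $k$ clusters so that the sum of their diameters is minimum.
\medskip

In general metrics it is NP-hard to approximate this objective within $2-\eps$ \cite{DMRTW00}, and a $(6+\eps)$-approximation is known \cite{BERW24}. Capoyleas et al.\ \cite{CRW91} solve the planar problem in time $n^{O(k)}$. Exact algorithms for general metrics were improved from $n^{O(k^2)}$ \cite{BS15} to $n^{O(k)}$ \cite{BBGH25}, and recently to $n^{k+O(1)}$ by Grandoni et al.\ \cite{GGY26}, who also give a $(1+\eps)$-approximation in randomized time $O(1/\eps)^kn^{O(1)}$. For unbounded $k$, Behsaz and Salavatipour \cite{BS15} give a PTAS in the plane. Banerjee et al.\ \cite{BBGH24} give one for doubling metrics, with running time exponential in a power of $1/\eps$.

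For the sum of \emph{radii}, Gibson et al.\ \cite{GKKPV12} give a polynomial time algorithm in the plane. It relies on there being only polynomially many candidate disks. No such list of candidates was available for diameters. To our knowledge, it has remained open whether planar MSD is NP-hard and whether it has an FPTAS.

\subsubsection*{Our Results and Techniques:}

We solve MSD exactly in time $(n\Delta)^{O(1)}$ (Section~\ref{sec:main}) and in time $n^{O(\log\log\Delta)}$ (Section~\ref{sec:quasi}). Section~\ref{sec:cor} derives the consequences for NP-hardness, the FPTAS, and the algorithm for opening costs. We fall short of a polynomial bound when $k$ is prescribed and $\Delta$ is superpolynomial.

Our starting point is the PTAS of Pirwani and Salavatipour \cite{PS09} for clique partition in unit disk graphs. It grows a ball until the boundary is harmless. It then uses the \emph{separability} of an optimal solution \cite{CRW91} to guess a few separators in place of the cliques themselves. Koana et al.\ \cite{KPS24} use the same idea to list polynomially many candidate cliques.

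In MSD a cluster may be surrounded by arbitrarily many tiny clusters, and then a few separators do not cut it out. We show that a constant number of separators do cut out the cluster \emph{together with some much smaller ones}. This lets us build a polynomial list of candidates, from small clusters to large ones. To recover a cluster from such a group we assemble it from pieces bounded by diametral chords. Here we use the fact that half of a lens is a clique \cite{CCJ90}, which also underlies the weighted algorithm of \cite{PS09}.

The merging argument in Lemma~\ref{lem:sep} is standard (see \cite{BS15,BBGH25}). Cutting at a gap in a projection is used in \cite{GGY26}. The subroutine of Section~\ref{sec:part} is an adaptation of \cite{GKKPV12}.

We allow a cluster $C$ to cost $\omega(\diam C)$, where $\omega\ge0$ is nondecreasing and $\omega(s+t)\le\omega(s)+\omega(t)$. MSD is the case $\omega(t)=t$. As in \cite{GKKPV12}, we work on a real RAM that can compare the costs of two solutions; Section~\ref{sec:cor} treats the bit model. We scale $P$ so that all distances lie in $[1,\Delta]$, and assume $\Delta\ge16$. We write $D(x,r)$ for a closed disk and $\oplus$ for symmetric difference.

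\section{A Pseudo-Polynomial Algorithm for MSD}\label{sec:main}

\begin{theorem}\label{thm:main}
Algorithm MinSD (given below) computes an optimal clustering in time $(n\Delta)^{O(1)}$.
\end{theorem}

We first describe the structure of an optimal clustering. We then give the algorithm and prove the theorem assuming three lemmas, which are proved in Sections~\ref{sec:part}--\ref{sec:routes}.

\subsection{Separability of an Optimal Clustering}

Number the points $1,\dots,n$ and put $\wt(C)=\sum_{x\in C}(n+1)^x$. The \emph{value} of a cluster $C$ is the vector
\[
\bigl(\omega(\diam C),\ 1,\ \min(C)\cdot\wt(C)\bigr).
\]
The value of a partition is the sum of the values of its clusters, and values are compared lexicographically. Written in base $n+1$, the last coordinate names the first point of the cluster of every $x$, so it determines the partition. Hence there is a unique partition $\OPT$ of least value into at most $k$ clusters, and it has minimum cost.

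We use the following classical facts \cite{MMO19}. Every planar set of diameter $\delta>0$ lies in a convex body $K$ of constant width $\delta$. Such a body has diameter $\delta$ and contains a disk of radius $\delta/3$. For $u_\theta=(\cos\theta,\sin\theta)$, it has a unique boundary point $z_\theta$ with outer normal $u_\theta$. This point depends continuously on $\theta$, and $z_{\theta+\pi}=z_\theta-\delta u_\theta$. The boundary arcs traced by $z_\theta$ and by $z_{\theta+\pi}$, for $\theta\in[\alpha,\beta]$, have total length $\delta(\beta-\alpha)$.

Fix such a \emph{body} for every cluster of $\OPT$. A singleton is its own body. Let $\delta_S$ denote the width of a body $S$. The bodies are used only in the analysis.

\begin{lemma}\label{lem:sep}
The union of two or more clusters of $\OPT$ has diameter larger than the sum of their diameters. The same holds for their bodies. In particular, the bodies are pairwise disjoint.
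\end{lemma}
\begin{proof}
Otherwise merging these clusters reduces their number and does not increase the cost. Passing to bodies enlarges the union and keeps the diameters.
\end{proof}

Given a body $K$ of width $\delta>0$, let $d(x)$ be the distance from $x$ to $K$. For $x\notin K$, let $\bar x$ be the nearest point of $K$. The gradient of $d$ at $x$ is the unit vector $u(x)$ in direction $x-\bar x$. The \emph{tangent function} $t_x(y)=\langle y-\bar x,u(x)\rangle$ is at most $d$ everywhere, equals $d$ at $x$, and is at most $0$ on $K$.

Another body $S$ has \emph{gap} $g_S=\min_Sd$ and \emph{reach} $r_S=\max_Sd$. Let $b$ be its point nearest to $K$, and write $t_S=t_b$. Then $t_S\ge g_S$ on $S$. Since $b+\delta_Su(b)\in S$, we have $r_S=g_S+\delta_S$.

\begin{lemma}\label{lem:count}
Let $Z$ be a point or a body, and let $r>0$. Parts (a) and (b) concern bodies other than $Z$.
\begin{enumerate}
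\item[(a)] The bodies lying entirely within distance $r$ of $Z$ have total width at most $2r$.
\item[(b)] Let $\psi$ be $1$-Lipschitz, and let $y$ be uniform in an interval of length $w\le2r$. In expectation, at most $10r/w$ bodies meet $\{\psi=y\}$ within distance $r$ of $Z$.
\item[(c)] Let $B\ne K$ be a body. Let $\mathcal G$ be a family of bodies other than $K$ and $B$, of reach at most $r_B$, that lie in one disk of diameter at most $\delta$ meeting $B$. Then $\mathcal G$ has total width less than $g_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Together with $Z$, these bodies span a set of diameter at most $\diam Z+2r$. Apply Lemma~\ref{lem:sep}, including $Z$ if it is a body.

(b) Consider the bodies at distance at most $r$ from $Z$. Those of width at most $2r$ have total width at most $6r$, by (a). At most two are wider. Indeed, three with widths $\delta_1\ge\delta_2\ge\delta_3>2r$ would span with $Z$ a set of diameter at most $\diam Z+2r+\delta_1+\delta_2$, contradicting Lemma~\ref{lem:sep}. A body $S$ is met with probability at most $\min(\delta_S,2r)/w$, and the bound follows.

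(c) The union of $K$, $B$ and $\mathcal G$ has diameter at most $\delta+r_B=\delta+\delta_B+g_B$. Apply Lemma~\ref{lem:sep}.
\end{proof}

Part (c) is our form of separability. Any $1$-Lipschitz function that is at most $0$ on $K$ and at least $g_B$ on $B$ has a level set that separates the two and avoids all of $\mathcal G$.

Bodies other than singletons have width at least $1$, and singletons are at least $1$ apart. So the proof of (b) also gives the following, which is our only use of $\Delta$:
\begin{equation}\label{eq:unit}
\text{a disk of constant radius meets $O(1)$ bodies, and all widths are at most $\Delta$.}
\end{equation}

\subsection{The Algorithm}

The algorithm maintains a family $\F$ of candidate clusters. Once $\F$ contains the right clusters, the following subroutine puts them together.

\begin{lemma}\label{lem:part}
Given $Z\subseteq P$ and $j\ge0$, a procedure $\mathrm{PART}(Z,j)$ runs in time $(n|\F|)^{O(1)}$ and either fails or partitions $Z$ into $j$ members of $\F$. If $Z$ is a union of $j$ clusters of $\OPT$ that all belong to $\F$, it returns a partition whose value is at most theirs.
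\end{lemma}

A \emph{basic} set is the intersection of $P$ with an open or closed half-plane or disk. There are $O(n^3)$ basic sets, and they can be listed in polynomial time. A set is \emph{simple} if it is given by a Boolean formula of size at most $c_0$ over basic sets, where $c_0$ is the absolute constant supplied by the next lemma. Put $\mu=10^{-9}$.

\begin{lemma}\label{lem:encl}
Let $C\in\OPT$ have diameter $\delta>0$ and body $K$. There is a simple set $A\supseteq C$ that is a union of clusters of $\OPT$, such that every other cluster in $A$ has a body of reach less than $\mu\delta$.
\end{lemma}

Fix such an $A$ for each $C$. We call the other clusters in $A$, and their bodies, the \emph{satellites} of $C$. They have smaller diameter than $C$.

A \emph{link} is a polygonal path $\Gamma$ that joins two boundary points of $K$ and otherwise avoids $K$. Let $V(\Gamma)\subseteq P$ be the union of the satellites whose bodies meet $\Gamma$. The \emph{shadow} of a segment is the set of points of $P$ below it, with the range of abscissae taken half-open. It is an intersection of three basic sets. For a polygonal path $\Gamma$, let $U(\Gamma)$ be the symmetric difference of the shadows of its segments. If $\Gamma$ is closed, this is the usual parity rule: membership is constant on each face of $\Gamma$ and changes across each segment.

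A \emph{cut tree} is a finite binary tree of intervals. Its root is some $[\gamma_0,\gamma_0+\pi]$, and each inner node is split at an interior point into its two children. A list $\LL$ of subsets of $P$ \emph{serves} $C$ if there are cut trees with arbitrarily short leaves that have the following property. For each non-root node $[\alpha,\beta]$, there are links $\Gamma^+$ from $z_\alpha$ to $z_\beta$ and $\Gamma^-$ from $z_{\alpha+\pi}$ to $z_{\beta+\pi}$ with $U(\Gamma^\pm),V(\Gamma^\pm)\in\LL$.

\begin{lemma}\label{lem:list}
In time $(n|\F|\Delta)^{O(1)}$ we can compute a list $\LL$ that serves every non-singleton cluster of $\OPT$ whose satellites all belong to $\F$.
\end{lemma}

Let $\mathcal X$ consist of the sets given by Boolean formulas of size at most $c_1$ over basic sets and members of $\LL$, for a large enough constant $c_1$. A \emph{state} is a triple $(X,Y,j)$ with $X,Y\in\mathcal X$, $Y\subseteq X$ and $0\le j<k$.

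The algorithm guesses the first point $a$ and the diameter $\delta$ of a cluster. A set $M$ is \emph{feasible} for a state if $M\subseteq Y$ and $\diam M\le\delta$. Its \emph{score} is the value of $\mathrm{PART}(X\setminus M,j)$ plus $(0,0,a\cdot\wt(M))$. The score is infinite if PART fails.

\begin{algorithm}[h]
\caption{MinSD$(P,k)$}
\begin{algorithmic}[1]
\STATE $\F\leftarrow$ all singletons.
\FOR{$k$ rounds}
\STATE Compute $\LL$ and $\mathcal X$. Let $N$ be the number of states, and $\F'\leftarrow\emptyset$.
\FORALL{$a\in P$ and interpoint distances $\delta$}
\STATE For each state, $M[X,Y,j]\leftarrow Y$ if $\diam Y\le\delta$, and $M[X,Y,j]\leftarrow\emptyset$ otherwise.
\FOR{$N$ passes}
\STATE For each state, store a feasible set of least score among its current set and all $M_1\oplus M_2$, where $M_1,M_2$ are stored at any two states.
\ENDFOR
\FORALL{simple sets $A\ni a$ and $0\le j<k$}
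\STATE With $X=A\setminus\{a\}$, add $\{a\}\cup M[X,\,X\cap D(a,\delta),\,j]$ to $\F'$.
\ENDFOR
\ENDFOR
\STATE $\F\leftarrow\F\cup\F'$.
\ENDFOR
\RETURN the best of $\mathrm{PART}(P,j)$ over $j\le k$.
\end{algorithmic}
\end{algorithm}

Step 9 adds $n^{O(1)}$ sets per round, regardless of the size of $\LL$. So $|\F|=n^{O(1)}$ throughout, and the running time is polynomial in $n$ and in the time needed to compute $\LL$.

For correctness, fix $C\in\OPT$ with $a=\min(C)$ and $\delta=\diam C>0$. Call a state \emph{tight} if
\begin{itemize}
\item $a\notin X$, and $X\setminus C$ is a union of $j$ clusters of $\OPT$, all in $\F$;
\item $C\cap X\subseteq Y$, and every point of $Y$ is within distance $\delta$ of every point of $C\setminus X$.
\end{itemize}

\begin{lemma}\label{lem:tight}
In a tight state, $C\cap X$ is the unique feasible set of least score. If $\diam Y\le\delta$, then $Y=C\cap X$.
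\end{lemma}
\begin{proof}
Let $M$ be feasible, with score at most that of $C\cap X$. In $\OPT$, replace $C$ by $C'=(C\setminus X)\cup M$, and replace the $j$ clusters in $X\setminus C$ by $\mathrm{PART}(X\setminus M,j)$. We have $\diam C'\le\delta$ and $\min(C')\le a$. By Lemma~\ref{lem:part} and the definition of the score, the value does not increase. Since $\OPT$ is unique, $C'=C$, and so $M=C\cap X$.

Now let $\diam Y\le\delta$. Every $x\in Y$ is then within $\delta$ of all of $C$. If $x$ belonged to another cluster $C''$, then $\diam(C\cup C'')\le\delta+\diam C''$, contradicting Lemma~\ref{lem:sep}.
\end{proof}

\begin{lemma}\label{lem:round}
If all satellites of $C$ belong to $\F$ at the start of a round, then $C\in\F$ at its end.
\end{lemma}
\begin{proof}
Take a cut tree for which $\LL$ serves $C$, with sufficiently short leaves. Let \emph{chord $\theta$} be the segment directed from $z_{\theta+\pi}$ to $z_\theta$. Its \emph{lens} $D(z_\theta,\delta)\cap D(z_{\theta+\pi},\delta)$ contains $K$. Each of the two closed halves into which the chord cuts the lens has diameter $\delta$ \cite{CCJ90}.

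Let $H_\theta$ be the half-plane to the left of chord $\theta$. Take it open for $\theta<\gamma_0+\pi$ and closed for $\theta=\gamma_0+\pi$. For a node $I=[\alpha,\beta]$, put
\[
W_I=H_\alpha\oplus H_\beta,\qquad C_I=(C\cap W_I)\setminus\{a\}.
\]
At the root, $C_I=C\setminus\{a\}$. If $I$ has children $I_1,I_2$, then $C_I=C_{I_1}\oplus C_{I_2}$.

We find for each node a tight state with $C\cap X=C_I$. For the root, take the state used in Step 9, with $A$ from Lemma~\ref{lem:encl} and $j$ the number of satellites.

For any other node, the two chords and the two links form a closed curve that meets $K$ only in the chords. Let $E$ be its parity set, namely the symmetric difference of $U(\Gamma^+)$, $U(\Gamma^-)$ and the shadows of the chords. Inside $K$, the parity changes exactly when a chord is crossed. So, after complementing $E$ if necessary, $E$ agrees with $W_I$ on the points of $C$ off the chords. Redefine $E$ to agree with $W_I$ on the chords as well, and put
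\[
X=(A\cap E)\setminus\bigl(\{a\}\cup V(\Gamma^+)\cup V(\Gamma^-)\bigr).
\]
Then $C\cap X=C_I$. A satellite that misses both links lies in a single face of the curve. Hence $X\setminus C$ is a union of satellites; let $j$ be their number.

Let $Y$ be the part of $X\cap W_I\cap D(a,\delta)$ that lies in the lenses of both chords. Then $X,Y\in\mathcal X$ and $C_I\subseteq Y$. If $x\in Y$ and $y\in C\setminus W_I$, then $x$ and $y$ lie on the same side of one of the two chords. They are both in its lens, so $|x-y|\le\delta$. Thus the state is tight.

As the length of $I$ tends to $0$, the part of $W_I$ in the lens of chord $\alpha$ approaches that chord, uniformly in $\alpha$. So $\diam Y\le\delta+o(1)$. Since $P$ is finite, $\diam Y\le\delta$ at all sufficiently short leaves.

By Lemma~\ref{lem:tight}, Step 5 stores $C_I$ at the state of every leaf, and a correct set is never replaced. While the state of some node is incorrect, there is such a node whose children are correct, and the next pass corrects it. After $N$ passes the root is correct, and Step 9 adds $C$.
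\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:round} and induction, after $i$ rounds $\F$ contains the $i$ clusters of $\OPT$ of smallest diameter. So the last step returns $\OPT$, by Lemma~\ref{lem:part}. The time bound follows from Lemma~\ref{lem:list}.
\end{proof}

\subsection{Partitioning into Known Candidates}\label{sec:part}

\begin{proof}[Proof of Lemma~\ref{lem:part}]
The subproblems are the sets obtained from $Z\cap Q$, for an axis-parallel rectangle $Q$, by deleting at most $84$ members of $\F$. We process them by increasing size, for each possible number of clusters. For each one we try all partitions into at most $21$ members of $\F$ and two smaller, possibly empty, subproblems. We keep the best result.

Suppose $Z$ is a union of clusters of $\OPT$ that belong to $\F$. Start with a rectangle containing all bodies in its interior. Recursively cut each rectangle perpendicular to its longer side, in the middle third of that side. If the side has length $w$, apply Lemma~\ref{lem:count}(b) to the center of the rectangle with $r=w/\sqrt2$. A random cut meets at most $30/\sqrt2<22$ bodies in expectation, so we can choose one that meets at most $21$.

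The boundary of every rectangle $Q$ then meets at most $84$ bodies. So the clusters in $Z$ whose bodies lie in the interior of $Q$ form a subproblem. It splits into the subproblems of the two smaller rectangles and at most $21$ clusters. Small enough rectangles contain at most one cluster, and the claim follows by induction.
\end{proof}

\subsection{Separating a Cluster and Its Satellites}\label{sec:encl}

We grow a polygon around $K$ until its boundary meets few bodies. Each of these bodies is then cut off by one separator.

\begin{proof}[Proof of Lemma~\ref{lem:encl}]
Rescale so that $\delta=1$. Let $\eta>0$ be a sufficiently small absolute constant. Take $q$ equally spaced unit vectors $v$, and let
\[
\varphi(x)=\max_v\ \min_{y\in K}\langle x-y,v\rangle .
\]
This function is convex and $1$-Lipschitz, with $\varphi\le d$. Outside $K$, the vector $v$ nearest to $u(x)$ shows that $\varphi\ge d-(\pi/q)(1+d)$. So for a large constant $q$, we have $d\le\varphi+\eta$ at all points outside $K$ where $\varphi\le1$. In particular, $d<\mu$ wherever $\varphi\le\mu/2$.

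\paragraph{The polygon.}
For $h\in[\mu/4,\mu/2]$, let $\Pi=\{\varphi\le h\}$. Call a body $S\ne K$ \emph{inner} if it lies in the interior of $\Pi$. Its \emph{depth} is $\tau_S=h-\max_S\varphi>0$. We choose $h$ so that at most $120$ bodies meet $\partial\Pi$, and
\begin{equation}\label{eq:depth}
\sum_{S\text{ inner},\ \tau_S\le s}\delta_S\le50s\qquad\text{for all }s>0.
\end{equation}
For a random $h$, the first condition fails with probability less than $1/3$, by Lemma~\ref{lem:count}(b) and Markov's inequality.

For the second, place mass $\delta_S$ at the number $\max_S\varphi$, for every $S\ne K$ contained in $\{\varphi\le\mu/2\}$. The total mass is at most $2\mu$. If $h$ violates \eqref{eq:depth}, it lies in an interval whose mass exceeds $50$ times its length. By the Hardy--Littlewood maximal inequality, such $h$ have measure at most $2\cdot2\mu/50<\mu/12$. So a suitable $h$ exists.

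\paragraph{The separators.}
Let $B$ meet $\partial\Pi$, and let $b$ be its point nearest to $K$. Put $r=r_B\ge h$ and $f=\max(\varphi,t_B)$. Then $f$ is $1$-Lipschitz, $f\le d$, $f\le0$ on $K$, and $f\ge g_B$ on $B$.

Apply Lemma~\ref{lem:count}(c) to the inner bodies that meet $D(b,1/4)$ and have reach at most $r$. We obtain $y\in(0,g_B)$ such that
\begin{equation}\label{eq:high}
\text{every inner body meeting }\{f=y\}\cap D(b,1/4)\text{ has reach greater than }r.
\end{equation}
Let $\sigma=r-y$, so that $\sigma>\delta_B$. We find $\rho\le1/4$ such that the set $N_B=\{f>y\}\cap D(b,\rho)$ contains $B\cap\Pi$, and its boundary meets no inner body.

\emph{Case 1: $\sigma\ge51\eta$.} The inner bodies have total width at most $2\mu$. Choose $\rho\in[1/8,1/4]$ so that the circle $\partial D(b,\rho)$ misses them all. A point of $B\cap\Pi$ has $0<t_B<\mu$, and lies within $1+\mu$ of the point $\bar b-u(b)\in K$. It is therefore within $2\sqrt\mu<\rho$ of $b$.

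Suppose an inner body $S$ meets $\{f=y\}\cap D(b,\rho)$. Then $g_S\le y+\eta$. By \eqref{eq:high}, $r_S>r\ge h$, so $\tau_S<\eta$, and \eqref{eq:depth} gives $\delta_S\le50\eta$. Hence $r<r_S\le y+51\eta\le r$, a contradiction.

\emph{Case 2: $\sigma<51\eta$.} Now $B\subseteq D(b,\sigma)$, and $d\ge\mu/8$ on the disk $D^*=D(b,400\sigma)$. For $x\in D^*$ we have $|u(x)-u(b)|=O(\eta/\mu)$, because $x\mapsto x-\bar x$ is $1$-Lipschitz. If $v$ attains the maximum in $\varphi(x)$, then
\[
d(x)-\eta\le\varphi(x)\le d(x)\langle u(x),v\rangle ,
\]
so $|u(x)-v|=O(\sqrt{\eta/\mu})$. Thus, for small $\eta$, both $d-t_B$ and $d-\varphi$ are $\eps_0$-Lipschitz on $D^*$, where $\eps_0=10^{-5}$. Comparing $x\in D^*$ with $b$ and with a point of $B\cap\partial\Pi$ gives, respectively,
\begin{align}
d(x)&\le f(x)+\eps_0|x-b|,\label{eq:one}\\
h-\varphi(x)&\le r-d(x)+\eps_0(|x-b|+\sigma).\label{eq:two}
\end{align}

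Consider the inner bodies that meet $\{f\ge y\}\cap D(b,300\sigma)$. By \eqref{eq:two} and $d\ge f$, they have depth at most $2\sigma$. By \eqref{eq:depth}, their total width is at most $100\sigma$. So they lie in $D^*$, and some circle $\partial D(b,\rho)$ with $\rho\in[150\sigma,300\sigma]$ misses them all.

Suppose one of them, $S$, meets $\{f=y\}\cap D(b,\rho)$. By \eqref{eq:one}, $g_S\le y+300\eps_0\sigma$. By \eqref{eq:high}, $S$ has a point with $d>r$. So \eqref{eq:two} gives $\tau_S\le401\eps_0\sigma$, and \eqref{eq:depth} gives $\delta_S\le20050\eps_0\sigma$. Hence $r_S<y+\sigma=r$, a contradiction.

\medskip
Finally, let $A=(P\cap\Pi)\setminus\bigcup_BN_B$. It has a formula of constant size. It contains $C$, since $f\le0$ on $K$. It avoids every body that meets $\partial\Pi$. Each inner body lies entirely inside or entirely outside each $N_B$, and has reach less than $\mu$.
\end{proof}

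\subsection{Links With Short Descriptions}\label{sec:routes}

We leave $K$ along a staircase that avoids the satellites. Each time its distance from $K$ doubles, we spend $O(1)$ bits on average to describe it.

\begin{proof}[Proof of Lemma~\ref{lem:list}]
We construct a family $\mathcal R$ of $(n\Delta)^{O(1)}$ paths with the following property. From every $z\in\partial K$ there is a \emph{route} to a point with $d\ge\mu\delta$. The route avoids $K$ except at $z$, and meets $O(1)$ satellites. It consists of at most one member of $\mathcal R$ and $O(1)$ other segments.

This suffices. The ends of two routes can be joined by $O(1)$ segments on which $d\ge\mu\delta$, and these meet no satellite. So any two boundary points have a link. Let $\LL$ contain all unions of $O(1)$ members of $\F$. Let it also contain all symmetric differences of at most two sets $U(\Gamma)$, $\Gamma\in\mathcal R$, and $O(1)$ shadows. This list works for every cut tree.

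If $\delta\le1/\mu$, the outward normal segment of length $\mu\delta$ is a route, by \eqref{eq:unit}. Assume $\delta>1/\mu$.

\paragraph{Coordinates.}
Let $D(o,\delta/3)\subseteq K$. From a fixed finite set of directions, choose the upward direction within $0.01$ of the direction of $z-o$. Put the origin at a point of the grid $a+\mathbb Z^2$ within distance $1$ of $z$, where $a\in C$. There are $O(n\Delta^2)$ choices in all.

If $x\in D(z,\delta/50)$ and $u$ is $u(x)$, or an outer normal of $K$ at $x$, then $\langle x-o,u\rangle\ge\delta/3$. Hence $\langle z-o,u\rangle>0.31\delta$, and the vertical component of $u$ exceeds $0.3$. So within this disk, $K$ is the region below a graph with slopes in $[-4,4]$. Above the graph, $d$ grows upwards at rate at least $0.3$.

Ignore the $O(1)$ satellites at distance at most $20$ from $z$. Call the other satellites that meet $D(z,\delta/100)$ \emph{obstacles}. They lie in $D(z,\delta/50)$, so Lemma~\ref{lem:count}(c) applies to them.

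Put $\Lambda=10^6$. A \emph{post of height $r$} is a vertical segment that rises from $\partial K$ to a point with $d\ge r$ and meets no obstacle. We also require it to lie in $D(0,6\Lambda r)$, at an abscissa in $[-\Lambda r,\Lambda r]$. There is a post of height $1$ at abscissa $0$. Its points above $K$ can be reached from $z$ by three segments within distance $20$ of $z$.

\paragraph{One stage.}
Given a post of height $r<\mu\delta$, we connect it to a higher one. Let $B$ have the largest reach among the obstacles with gap at most $5r/4$. If there is none, take $m=1$ below and omit all mention of $B$.

Let $R=(5/4)^mr$, where $m\ge1$ is largest such that $m=1$ or $100\Lambda R\le\delta_B$. Then $\delta_B\le125\Lambda R$. Also $R\le\frac54\mu\delta$, so the disk $\Omega=D(0,6\Lambda R)$ lies in $D(z,\delta/100)$.

If $m=1$, call an obstacle \emph{relevant} when its gap is at most $R$. If $m>1$, call it relevant when it meets $\Omega$. In both cases,
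\begin{equation}\label{eq:rel}
\text{the relevant obstacles other than $B$ have total width less than }g_B\le5r/4.
\end{equation}
For $m=1$ this is Lemma~\ref{lem:count}(c). For $m>1$, a relevant $S\ne B$ has $g_S\le6\Lambda R+1<\delta_B$. If $r_S\ge r_B$, the same lemma applied to $S$ and $\{B\}$ would give $\delta_B<g_S$. So $r_S<r_B$, and the lemma again gives \eqref{eq:rel}.

Let $\Omega'=(\Omega\cap D(0,8\Lambda r))\setminus K$. Note that $\Omega'=\Omega\setminus K$ when $m=1$. Take the tangent functions at the $O(1)$ points of an $(r/1000)$-net of $\Omega'$, and also $t_B$ if $B$ meets $\Omega$.

Round each such function $t$ to an affine function that lies between $t-r/200$ and $t$ on $\Omega$. Its gradient should have norm at most $1$ and vertical component at least $1/4$. Since $|t(0)|=O(R)$, the rounded functions can be drawn from a fixed grid of size $(R/r)^{O(1)}$. Let $f$ be their maximum. It is convex and $1$-Lipschitz, and is specified by $O(m)$ bits. On $\Omega$,
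\[
f\le d,\qquad f\le0\text{ on }K,\qquad f\ge d-r/100\text{ on }\Omega',
\]
and $f\ge t_B-r/100$ if $B$ meets $\Omega$.

\emph{New posts.} At an abscissa $\xi$ with $|\xi|\le\Lambda R$, take the vertical segment from $\partial K$ to the first point where both $d\ge R$ and $f\ge r$. Both functions grow upwards at rate at least $1/4$, and $f(0,6)\ge-r/100$. So the ordinates on this segment are at most $4\Lambda R+11R$ in absolute value, and it lies in $\Omega$. If $m=1$, it ends where $d=R$. In either case it meets only relevant obstacles.

If $B$ meets the segment, it does so at a point with $t_B\le R$. Now $B$ lies in the disk of radius $\delta_B$ about its point farthest from $K$, and $t_B>0$ on that disk. So $B\cap\{t_B\le R\}$ has diameter at most $2\sqrt{2R\delta_B}\le32\sqrt\Lambda R$.

Each of the ranges $(\Lambda r,\Lambda R)$ and $(-\Lambda R,-\Lambda r)$ has length at least $\Lambda R/5$. By \eqref{eq:rel}, at least half of each range gives posts of height $R$. Choose one post in each range.

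\emph{Connecting the posts.} For $y\in(0,0.99r)$, let $E_y$ be the part of $\{f=y\}$ with abscissae in $[-\Lambda R,\Lambda R]$. It is a polygonal graph in $\Omega\setminus K$ that meets the old post and both new ones. It meets only relevant obstacles; for $m=1$ this holds because $d<r$ on $E_y$.

The body $B$ meets $E_y$ only if $y\ge g_B-r/100$. So by \eqref{eq:rel}, the integral over $y$ of the number of obstacles meeting $E_y$ is at most
\[
g_B+\max(0,r-g_B)\le5r/4.
\]
Hence the levels that meet two or more obstacles have measure at most $5r/8$. More than a third of the levels therefore meet at most one obstacle. Choose such a level.

This obstacle cannot meet $E_y$ on both sides of the old post. If it did, by convexity it would contain a point of $\Omega$ on the line of the post with $f\le y$. That point would lie on the post or in $K$. So one half of $E_y$ leads from the old post to a new one and meets no obstacle.

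We repeat until the height is at least $\mu\delta$, moving along each post from one level curve to the next. This gives a route. The numbers $m$ sum to $O(\log\Delta)$. So all the numbers $m$, functions $f$ and choices of side take $O(\log\Delta)$ bits in total.

\paragraph{Describing the levels and abscissae.}
We must still specify $O(\log\Delta)$ real numbers. For each, the acceptable values include a union of at most $n+1$ intervals that covers a third of its range. These sets depend on $r$, $R$ and $f$, but not on the numbers chosen earlier.

We use two-point sampling \cite{CG89}. Take a prime $p=\Theta(n)$ with $p\ge12(n+1)$, and index $p$ equally spaced values in each range by $\mathbb Z_p$. At least $p/4$ of them are acceptable. For random $e,e'\in\mathbb Z_p$, the indices $e+te'$, $t=1,\dots,p$, are pairwise independent. Let $T_i$ be the first $t$ that is acceptable for the $i$th number. Chebyshev's inequality gives $\Pr[T_i>t]\le4/t$ for $t\le p$.

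Conditioned on $e'\ne0$, we have $T_i\le p$, and the bound at most doubles. So the conditional expectation of $\log T_i$ is $O(1)$. Some pair $(e,e')$ therefore has $\sum_i\log T_i=O(\log\Delta)$.

Apart from its first three segments and its last one, the route is thus determined by the coordinate system, the pair $(e,e')$ and $O(\log\Delta)$ bits. Let $\mathcal R$ consist of all paths that can be decoded from such data.
\end{proof}

\section{A Quasi-Polynomial Algorithm for MSD}\label{sec:quasi}

Put $L=\log\log\Delta$.

\begin{theorem}\label{thm:quasi}
With a different list $\LL$, Algorithm MinSD computes an optimal clustering in time $n^{O(L)}$.
\end{theorem}

The idea is to choose the cut tree so that $K$ is flat at both ends of every chord. At a flat point, one step of a staircase squares the ratio of scales, so $O(L)$ steps suffice.

For $I=[\alpha,\beta]$, let $\ell^+(I)$ and $\ell^-(I)$ be the lengths of the arcs traced by $z_\theta$ and $z_{\theta+\pi}$ for $\theta\in I$. Recall that $\ell^+(I)+\ell^-(I)=\delta|I|$. The \emph{support line} of $\theta$ passes through $z_\theta$ with normal $u_\theta$.

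Call $\theta$ \emph{$s_0$-flat} if the following holds for every $0<s\le s_0$. One of the two segments of length $s$ that start at $z_\theta$ and run along the support line lies within distance $s^2/s_0$ of $K$. This property persists when $s_0$ decreases.

\begin{lemma}\label{lem:flat}
Every closed interval $J$ with $0<|J|\le\pi$ contains an angle $\gamma$ such that $\gamma$ is $(\ell^+(J)/256)$-flat and $\gamma+\pi$ is $(\ell^-(J)/256)$-flat.
\end{lemma}
\begin{proof}
Slide a window of length $|J|/2$ from the left half of $J$ to the right half. By continuity, some position carries exactly half of $\ell^+(J)$. It then also carries half of $\ell^-(J)$. Repeating gives nested intervals $J_i$ with $|J_i|=2^{-i}|J|$ and $\ell^\pm(J_i)=2^{-i}\ell^\pm(J)$. Let $\gamma$ be their common point.

Put $\ell=\ell^+(J)$, and let $0<s\le\ell/256$. Choose $i$ with $4s\le2^{-i}\ell<8s$. Then $|J_i|<8\pi s/\ell\le\pi/32$. On one side of $z_\gamma$, the arc of $J_i$ has length between $2s$ and $8s$. Its tangents make an angle of at most $|J_i|$ with the support line of $\gamma$. So its projection onto that line has length at least $s$, and it stays within $8s|J_i|<256s^2/\ell$ of the line. The argument for $\gamma+\pi$ is the same.
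\end{proof}

\begin{lemma}\label{lem:escape}
Let $0<s\le\pi\delta$, and suppose that $s\le1$ or that $\theta$ is $(s/1024)$-flat. Then some path from $z_\theta$ reaches distance $20s$ from $z_\theta$, has $O(L)$ segments, and meets $O(L)$ bodies. Except at $z_\theta$, it lies strictly beyond the support line of $\theta$.
\end{lemma}
\begin{proof}
Take $z_\theta$ as the origin and $u_\theta$ as the upward direction. If $s\le2048$, go straight up and use \eqref{eq:unit}. Otherwise put $s_0=s/1024$, $s_1=s_0/2$ and $s_{i+1}=s_i^2/s_0$. The first index $m$ with $s_m\le1$ is $O(L)$.

For $1\le i<m$, flatness gives a segment $e_i$ of length $s_i$ on the support line, within distance $s_{i+1}$ of $K$. We choose two further segments.
\begin{itemize}
\item The segment $v_i$ is vertical and stands on $e_i$. Its length is $s_i$, except that $v_1$ has length $20s$.
\item The segment $h_i$ is horizontal, at a height in $(0,s_{i+1})$. It spans both $e_i$ and the abscissae in $[-s_{i+1},s_{i+1}]$.
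\end{itemize}
The position of $v_i$ ranges over an interval of length $s_i$, and $v_i$ stays within $O(s_i)$ of $K$. The same holds for $h_i$ with $s_{i+1}$ in place of $s_i$. By Lemma~\ref{lem:count}(b), each can be chosen to meet $O(1)$ bodies.

The segment $h_i$ meets $v_i$, and it meets $v_{i+1}$ if $i+1<m$. Go up from the origin to $h_{m-1}$. This takes distance at most $1$, so it meets $O(1)$ bodies. Then follow $h_{m-1},v_{m-1},\dots,h_1,v_1$ to the top of $v_1$.
\end{proof}

\begin{lemma}\label{lem:link}
Let $I=[\alpha,\beta]$ with $|I|\le\pi$, and put $s=\ell^+(I)$. Suppose that $s\le1$, or that $\alpha$ and $\beta$ are both $(s/1024)$-flat. Then some link from $z_\alpha$ to $z_\beta$ has $O(L)$ segments and meets $O(L)$ bodies.
\end{lemma}
\begin{proof}
If $s=0$, the two points coincide and the empty path suffices. Otherwise, by Lemma~\ref{lem:count}(b), there is a square centered at $z_\alpha$, with half-side in $[4s,8s]$, whose boundary $\Sigma$ meets $O(1)$ bodies. The paths of Lemma~\ref{lem:escape} from $z_\alpha$ and $z_\beta$ both reach $\Sigma$. It remains to join them along $\Sigma$ while avoiding $K$.

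Suppose $|I|\le2\pi/3$. The parts of $\Sigma$ strictly beyond the support lines of $\alpha$ and of $\beta$ are two connected arcs that avoid $K$. They share the point of $\Sigma$ in direction $u_{(\alpha+\beta)/2}$ from $z_\alpha$, since this point lies at least $2s-s>0$ beyond each line.

Suppose $|I|>2\pi/3$. Since $z_\beta-\delta u_\beta\in K$, we have $s\ge\langle z_\alpha-z_\beta,u_\alpha\rangle>\delta/2$. So all of $\Sigma$ avoids $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Let $\LL$ consist of all symmetric differences of $O(L)$ shadows and all unions of $O(L)$ members of $\F$. It has size $n^{O(L)}$. We show that it serves every non-singleton cluster whose satellites belong to $\F$. The proof of Theorem~\ref{thm:main} then applies unchanged.

Obtain $\gamma_0$ by applying Lemma~\ref{lem:flat} to $[0,\pi]$. Both arcs of this interval have length at least $\delta$. So $\gamma_0$ and $\gamma_0+\pi$ are $(\delta/256)$-flat, while every arc has length at most $\pi\delta$.

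To split a node $I$, call each of its two arcs \emph{long} if its length exceeds $1$. If neither is long, bisect $I$. Otherwise, remove from each end of $I$ the longest interval that carries at most a quarter of every long arc. The remainder $J$ carries at least half of every long arc. Split $I$ at the angle that Lemma~\ref{lem:flat} gives for $J$.

In each child, some long arc of $I$ has lost at least a quarter of its length. So after boundedly many splits no arc is long, and further bisection makes the leaves as short as desired.

Consider a long arc of a node, of length $s$. The corresponding arc of every ancestor is at least as long. Each end of our arc comes from $\gamma_0$ or from the split of an ancestor, and is therefore $(s/1024)$-flat. Thus Lemma~\ref{lem:link} applies to both arcs of every node. The resulting links have $U(\Gamma),V(\Gamma)\in\LL$.
\end{proof}

\section{An FPTAS and Other Consequences}\label{sec:cor}

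The function $\omega(t)=\lceil2^{b'}t\rceil$ is nondecreasing and subadditive. For this cost and rational input, the algorithm uses only rational arithmetic on numbers of polynomial length. No sums of square roots are compared.

\begin{cor}
Suppose the points have $b$-bit integer coordinates, $b\ge2$, and distances are rounded up to multiples of $2^{-b'}$. Then MSD can be solved exactly in the bit model in time
\[
\min\bigl\{(n2^b)^{O(1)},\ n^{O(\log b)}\bigr\}\cdot(b+b')^{O(1)}.
\]
Hence this problem is not strongly NP-hard unless $\mathrm P=\mathrm{NP}$. It is not NP-hard unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{O(\log^2N)})$, where $N$ is the input length.
\end{cor}
\begin{proof}
Apply Theorems~\ref{thm:main} and~\ref{thm:quasi} with $\Delta=2^{b+O(1)}$.
\end{proof}

\begin{cor}
For rational input and $0<\eps\le1$, a $(1+\eps)$-approximation to MSD can be computed in time polynomial in the input length and $1/\eps$.
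\end{cor}
\begin{proof}
Assume $k<n$, and let $\opt$ be the optimal cost. Let $g$ be least such that joining all points at distance at most $g$ leaves at most $k$ components. Then $g\le\opt\le ng$.

Form \emph{groups} by joining all points at distance at most $3ng$. Translate the groups so that they stay more than $3ng$ apart and fit in a square of side $O(n^3g)$. Before and after this move, a clustering of cost at most $2ng$ keeps each cluster inside one group. So these clusterings and their costs are unchanged.

Snap the points to a grid of rational side $s\in[\eps g/(20n),\,\eps g/(10n)]$, identifying points that coincide. Now $\Delta=O(n^4/\eps)$. Apply Theorem~\ref{thm:main} with $\omega(t)=s\lceil t/s\rceil$. Snapping and rounding change the cost of any clustering by at most $(\sqrt2+1)ns<\eps g/4$. So the output costs at most $(1+\eps)\opt$.
\end{proof}

The last consequence concerns the version with opening costs, the Lagrangian form of the problem (cf.\ \cite{CP04}).

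\begin{cor}
Given $\lambda>0$, a partition of $P$ into any number of clusters minimizing $\sum_C(\lambda+\diam C)$ can be found in time $n^{O(1)}$ on the real RAM, regardless of $\Delta$.
\end{cor}
\begin{proof}
Scale so that $\lambda=1$, and take $\omega(t)=t+1$ and $k=n$. Any two bodies are more than $1$ apart, since otherwise merging their clusters would not increase the cost. Every width is at most $n$, since otherwise singletons would be cheaper. So \eqref{eq:unit} holds with $n$ in place of $\Delta$, and the proof of Theorem~\ref{thm:main} applies.
\end{proof}

\section{Concluding Remarks}

It remains open whether MSD with prescribed $k$ can be solved in polynomial time when $\Delta$ is exponential. The only step of our algorithm that depends on $\Delta$ is the construction of $\LL$. A list of polynomial size that serves every cluster, computable in polynomial time, would close this gap.

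The constants in our exponents are very large, and we have not tried to reduce them. The results locate the complexity of the problem and do not give practical algorithms.

Our arguments are specific to the plane. In $\mathbb R^3$, the diametral chords of a body do not form a one-parameter family, and we know of no substitute for cut trees.

\begin{thebibliography}{99}\small
\bibitem{BBGH24} S. Banerjee, Y. Bartal, L.-A. Gottlieb, and A. Hovav. Novel properties of hierarchical probabilistic partitions and their algorithmic applications. In \emph{FOCS}, 2024.
\bibitem{BBGH25} S. Banerjee, Y. Bartal, L.-A. Gottlieb, and A. Hovav. Improved fixed-parameter bounds for min-sum-radii and diameters $k$-clustering and their fair variants. In \emph{AAAI}, 2025. arXiv:2501.17708.
\bibitem{BS15} B. Behsaz and M. R. Salavatipour. On minimum sum of radii and diameters clustering. \emph{Algorithmica}, 73, 2015.
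\bibitem{BERW24} M. Buchem, K. Ettmayr, H. K. K. Rosado, and A. Wiese. A $(3+\eps)$-approximation algorithm for the minimum sum of radii problem with outliers and extensions for generalized lower bounds. In \emph{SODA}, 2024.
\bibitem{CRW91} V. Capoyleas, G. Rote, and G. Woeginger. Geometric clusterings. \emph{J. Algorithms}, 12, 1991.
\bibitem{CP04} M. Charikar and R. Panigrahy. Clustering to minimize the sum of cluster diameters. \emph{J. Comput. Syst. Sci.}, 68, 2004.
\bibitem{CG89} B. Chor and O. Goldreich. On the power of two-point based sampling. \emph{J. Complexity}, 5, 1989.
\bibitem{CCJ90} B. N. Clark, C. J. Colbourn, and D. S. Johnson. Unit disk graphs. \emph{Discrete Math.}, 86, 1990.
\bibitem{DMRTW00} S. Doddi, M. V. Marathe, S. S. Ravi, D. S. Taylor, and P. Widmayer. Approximation algorithms for clustering to minimize the sum of diameters. In \emph{SWAT}, 2000.
\bibitem{GKKPV12} M. Gibson, G. Kanade, E. Krohn, I. A. Pirwani, and K. Varadarajan. On clustering to minimize the sum of radii. \emph{SIAM J. Comput.}, 41, 2012.
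\bibitem{GGY26} F. Grandoni, A. Gupta, and J. Yadav. FPT approximation schemes for min-sum radii and min-sum diameters clustering. arXiv:2605.10895, 2026.
\bibitem{HJ87} P. Hansen and B. Jaumard. Minimum sum of diameters clustering. \emph{J. Classification}, 4, 1987.
\bibitem{KPS24} T. Koana, N. Purohit, and K. Simonov. Subexponential algorithms for clique cover on unit disk and unit ball graphs. arXiv:2410.03609, 2024.
\bibitem{MMO19} H. Martini, L. Montejano, and D. Oliveros. \emph{Bodies of Constant Width}. Birkh\"auser, 2019.
\bibitem{PS09} I. A. Pirwani and M. R. Salavatipour. A weakly robust PTAS for minimum clique partition in unit disk graphs. arXiv:0904.2203, 2009.
\end{thebibliography}
\end{document}
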